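\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mct}{\mathcal{T}}
\newcommand{\mci}{\mathcal{I}}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\XJ}{X_{t_{j-1}}}

\begin{document}

\title{Local Asymptotic Normality via Differentiation of Expectations\\ and an Application to Ergodic Jump-Diffusion Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.}
We give a short proof of the theorem of Ogihara and Uehara (Bernoulli 2023) on local asymptotic normality for discretely observed ergodic jump-diffusion processes with unknown drift, diffusion, and jump parameters. The proof does not use transition densities. One integration by parts writes the parameter derivative of an expectation as a weighted expectation. The weight is close to a function of the observations, and an integrating factor then gives both the expansion of the likelihood ratio and its normal limit. The argument also weakens the assumptions. The sampling step $h_n$ only has to satisfy $h_n\to0$ and $nh_n\to\infty$, and the pointwise conditions on the jump density are replaced by continuous differentiability in quadratic mean.

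\section{Introduction}

Local asymptotic normality (LAN) identifies the best precision with which a parameter can be estimated, through the convolution theorem of H\'ajek~\cite{haj70}. For high-frequency observations of diffusion processes, LAN and its mixed version were proved by Gobet~\cite{gob01,gob02}, who combined Malliavin calculus with Gaussian bounds on the transition density. Nguyen~\cite{ngu26} recently gave another proof of LAN for diffusions, based on density expansions of high order. For processes with jumps, Kohatsu-Higa, Nualart, and Tran~\cite{koh17} treated an unknown drift, and Cl\'ement, Delattre, and Gloter~\cite{cle14} treated unknown jump sizes.

Ogihara and Uehara~\cite[Theorem~2.4]{ogi-ueh} proved LAN when the drift, the diffusion coefficient, and the jump measure are all unknown. Their proof, the only one we know, has three stages. They extend the $L^2$ regularity criterion of Jeganathan~\cite{jeg82}. They show that LAN can be transferred from a model built from approximate transition densities. Finally, they check both sets of conditions for a thresholded mixture of the no-jump and one-jump densities. The last stage needs Gaussian bounds, iterated Skorokhod integrals, and estimates of higher parameter derivatives of the mixture. Since the approximation must have error $o(1/n)$ at each step, it also needs a condition on $h_n$ that implies $nh_n^2\to0$.

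In this paper we prove their theorem directly, by differentiating expectations instead of densities. Join the true parameter to a local alternative by a segment indexed by $\tau\in[0,1]$. For a function $F$ of the observations, we show that
\[
\frac{d}{d\tau}E_\tau[F]=E_\tau[FM_\tau],\qquad M_\tau=\Delta-\tau Q+o_{L^1}(1),
\]
where $M_\tau$ depends on the unobserved path, while $\Delta$ and $Q$ are statistics. Up to a small error, this is a linear differential equation for the law of the observations. Solving it gives the likelihood ratio $e^{\Delta-Q/2}$. The jumps cause little trouble, because $M_\tau$ is the sum of a Wiener weight and the score of the Poisson random measure. Only the leading term of $M_\tau$ is needed, with no rate for the error. We use textbook facts on stochastic differential equations and first-order Malliavin derivatives, stated in Section~\ref{sec-cont}. The general criteria of~\cite{ogi-ueh} are neither used nor reproved.

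Several ingredients come from earlier work. The Wiener weight is Gobet's~\cite{gob01,gob02}, and rests on the integration by parts of Bismut~\cite{bis84}. Malliavin calculus with the jumps held fixed is used in~\cite{dav06,cle14,koh17}. Malliavin representations of the score were applied to LAN and its mixed version by Corcuera and Kohatsu-Higa~\cite{cor11}, Ivanenko and Kulik~\cite{iva13}, and Fukasawa and Ogihara~\cite{fuk20}. Recovering an unobserved score from the data is the idea behind the theory of information loss of Le Cam and Yang~\cite{lec88}, which Becheri, Drost, and Werker~\cite{bec16} applied to jump-diffusions. Ning~\cite{nin26} and Ning and Shimizu~\cite{nin-shi26} combined this idea with exact conditional centering to avoid conditions on the sampling step for drift parameters, and we center in the same way. Their transfer from continuous observations is unavailable here, because path laws with different diffusion coefficients are mutually singular. Theorem~\ref{thm-crit} takes its place. The last step of its proof, which obtains normality without a central limit theorem, is a classical argument of Le Cam (see~\cite[Chapter~6]{lec00}).

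Section~\ref{sec-main} states the criterion and the LAN theorem for jump-diffusion processes. They are proved in Sections~\ref{sec-crit} and~\ref{sec-jump}, respectively.

\section{Main results}\label{sec-main}

\subsection{The LAN property via differentiation of expectations}

Let $\Theta\subset\R^d$ be open and let $\alpha_0\in\Theta$. For each $n$, let $\{P_{\alpha,n}\}_{\alpha\in\Theta}$ be probability measures on a measurable space $\mathcal X_n$. A \emph{statistic} is a measurable function on $\mathcal X_n$. Let $\epsilon_n\to0$ be symmetric, positive definite $d\times d$ matrices. A likelihood ratio always means the density of the absolutely continuous part.

\begin{definition}
Let $\Gamma$ be a nonrandom, symmetric, positive definite matrix. The family $\{P_{\alpha,n}\}$ satisfies LAN at $\alpha_0$ with rate $\epsilon_n$ and information $\Gamma$ if there are $\R^d$-valued statistics $V_n$ such that, under $P_{\alpha_0,n}$, $V_n\to N(0,\Gamma)$ in law and
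\begin{equation}\label{lan}
\log\frac{dP_{\alpha_0+\epsilon_nu,n}}{dP_{\alpha_0,n}}-u^\top V_n+\frac12u^\top\Gamma u\to0
\end{equation}
in probability for every $u\in\R^d$.
\end{definition}

This is the definition of~\cite{ogi-ueh}, with both of their matrices $\mct_n(\alpha_0)$ and $\mct(\alpha_0)$ equal to $\Gamma$.

Given $u\in\R^d$, put $\alpha_\tau=\alpha_0+\tau\epsilon_nu$ for $\tau\in[0,1]$. We take $n$ large enough that this segment lies in $\Theta$. Suppose that an observation with law $P_{\alpha_\tau,n}$ and a real random variable $M_\tau$, called the \emph{weight}, are defined on a common probability space. We write $P_\tau$ and $E_\tau$ for the probability and the expectation on this space, suppress $n$ and $u$, and evaluate statistics at the observation. The weight need not be a statistic.

Let $V_n$ be $\R^d$-valued statistics and $\mct_n$ be symmetric matrix-valued statistics, neither depending on $u$ or $\tau$.

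\begin{description}
\item[Assumption (A1).] For all large $n$, every bounded statistic $F$, and every $\tau\in[0,1]$,
\[
E_\tau[F]-E_0[F]=\int_0^\tau E_s[FM_s]\,ds .
\]
\item[Assumption (A2).] $r_n:=\sup_{\tau}E_\tau\big|M_\tau-u^\top V_n+\tau u^\top\mct_nu\big|\to0$.
\item[Assumption (A3).] $\limsup_n\sup_\tau E_\tau[|M_\tau|+|\mct_n|]<\infty$, and $\mct_n\to\Gamma$ in $P_0$-probability for a nonrandom positive definite matrix $\Gamma$.
\end{description}

\begin{theorem}\label{thm-crit}
If for every $u\in\R^d$ there are weights satisfying (A1)--(A3), then $\{P_{\alpha,n}\}$ satisfies LAN at $\alpha_0$ with rate $\epsilon_n$ and information $\Gamma$.
\end{theorem}

\subsection{The LAN property for jump-diffusion processes}

Let $\Theta=\Theta_1\times\Theta_2$ with $\Theta_i\subset\R^{d_i}$ open, and let $E=\R^m\setminus\{0\}$. For $\alpha=(\sigma,\theta)\in\Theta$, consider the equation in $\R^m$
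\begin{equation}\label{sde}
dX^\alpha_t=a(X^\alpha_t,\theta)\,dt+b(X^\alpha_t,\sigma)\,dW_t+\int_Ez\,N_\theta(dt,dz).
\end{equation}
Here $W$ is an $m$-dimensional Wiener process and $N_\theta$ is a Poisson random measure with mean measure $f_\theta(z)\,dz\,dt$, both relative to one filtration. Thus $X_0^\alpha$, $W$, and $N_\theta$ are independent. The law of $X^\alpha_0$ is the same for all $\alpha$. Let $P_{\alpha,n}$ be the law of $(X^\alpha_{jh_n})_{j=0}^n$, where
\[
h_n\to0\quad\text{and}\quad nh_n\to\infty .
\]
Put $S=bb^\top$ and $\lambda(\theta)=\int_Ef_\theta\,dz$. \emph{Polynomial growth} means a bound $C(1+|x|)^C$ that is uniform in the parameter.

\begin{description}
\item[Assumption (H1).] The functions $a$ and $b$ are of class $C^2$ jointly in the state and the parameter, and their derivatives of order at most two have polynomial growth. Moreover, $|a|\le C(1+|x|)$ and $|\partial_xa|+|b|+|\partial_xb|\le C$.
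\item[Assumption (H2).] The matrix $b$ is invertible and $b^{-1}$ is bounded.
\item[Assumption (H3).] There is a probability measure $\pi$ such that $T^{-1}\int_0^Tg(X^{\alpha_0}_t)\,dt\to\int g\,d\pi$ in probability as $T\to\infty$ for each $\pi$-integrable $g$. Moreover, $\sup_{\alpha,t}E|X^\alpha_t|^p<\infty$ for all $p>0$.
\item[Assumption (H4).] For all $p>0$, $\sup_\theta\int_E(1+|z|)^pf_\theta(z)\,dz<\infty$. The map $\theta\mapsto\sqrt{f_\theta}\in L^2(dz)$ is continuously differentiable, with derivative $\frac12\psi_\theta\sqrt{f_\theta}$ for some $\psi_\theta:E\to\R^{d_2}$.
\end{description}

Define $\mci(x)=\diag(\mci_1(x),\mci_2(x))$ by
\begin{align*}
[\mci_1(x)]_{ik}&=\frac12\tr(\partial_{\sigma_i}S\,S^{-1}\partial_{\sigma_k}S\,S^{-1})(x,\sigma_0),\\
[\mci_2(x)]_{ik}&=\big((\partial_{\theta_i}a)^\top S^{-1}\partial_{\theta_k}a\big)(x,\alpha_0)+\int_E[\psi_{\theta_0}]_i[\psi_{\theta_0}]_k\,f_{\theta_0}\,dz .
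\end{align*}
Applying (H3) to $g(x)=|x|^p\wedge K$ and letting $K\to\infty$ shows that $\pi$ has all moments. Hence $\Gamma=\int\mci\,d\pi$ is finite.

\begin{description}
\item[Assumption (H5).] The matrix $\Gamma$ is positive definite.
\end{description}

\begin{theorem}\label{thm-jump}
Under (H1)--(H5), the family $\{P_{\alpha,n}\}$ satisfies LAN at $\alpha_0$ with information $\Gamma$ and rate $\epsilon_n=\diag(n^{-1/2}I_{d_1},(nh_n)^{-1/2}I_{d_2})$.
\end{theorem}

The next lemma shows that Theorem~\ref{thm-jump} contains Theorem~2.4 of~\cite{ogi-ueh}.

\begin{lemma}\label{lem-comp}
Assumptions (C1)--(C5) of~\cite{ogi-ueh} imply (H1)--(H5), with the same matrix $\Gamma$.
\end{lemma}

\begin{remark}
We do not need the condition $n^{1+\eta}h_n^{1+((m+\gamma)/2)\wedge1}\to0$ in (C4) of~\cite{ogi-ueh}. Nor do we need the conditions there on the jump density near the origin and near the boundary of its support. Since $\Gamma$ is unchanged, the conclusions of~\cite{ogi-ueh} on the efficiency of the estimators in~\cite{shi06,ogi11} follow as before. Those estimators still require their own conditions on $h_n$.
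\end{remark}

\begin{example}
Let $m=1$, and let $f_\theta$ be $\lambda$ times a Gamma density. Suppose that $\theta$ consists of $\lambda$, the shape, and the scale, and that $\Theta_2$ has compact closure in $(0,\infty)^3$. The components of $\psi_\theta$ are linear combinations of $1$, $z$, and $\log z$, so (H4) holds by dominated convergence. An unknown shape is excluded in~\cite[Example~2.1]{ogi-ueh}, because $\log z$ is unbounded near zero.
\end{example}

\section{The LAN property via an integrating factor}\label{sec-crit}

\noindent{\bf Proof of Theorem~\ref{thm-crit}.}
Fix $u$ and put
\[
\Delta=u^\top V_n,\qquad Q=u^\top\mct_nu,\qquad\Lambda_\tau=\tau\Delta-\tfrac12\tau^2Q,\qquad A_K=\{|\Delta|+|Q|\le K\}.
\]
By (A2) and (A3), there is a constant $C$ such that $P_\tau(A_K^c)\le C/K$ for all $\tau$, all $K$, and all large $n$.

Let $F$ be a statistic with $|F|\le1_{A_K}$, and set $F_\tau=Fe^{-\Lambda_\tau}$. We have the product rule
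\[
E_1[F_1]-E_0[F_0]=\int_0^1E_\tau[F_\tau M_\tau+\partial_\tau F_\tau]\,d\tau
=\int_0^1E_\tau[F_\tau(M_\tau-\Delta+\tau Q)]\,d\tau .
\]
To check it, apply (A1) to $F_1$, write $F_1=F_\tau+\int_\tau^1\partial_sF_s\,ds$ inside the integral, interchange the two integrals, and apply (A1) to $\partial_sF_s$. Since $|F_\tau|\le e^K$, it follows that
\begin{equation}\label{key}
\big|E_1[Fe^{-\Lambda_1}]-E_0[F]\big|\le e^Kr_n\to0 .
\end{equation}
Both parts of LAN follow from this inequality.

Let $L=dP_{\alpha_1,n}/dP_{\alpha_0,n}$, and let $B$ be a $P_{\alpha_0,n}$-null set that carries the singular part of $P_{\alpha_1,n}$. Taking $F=1_{A_K\setminus B}\operatorname{sign}(Le^{-\Lambda_1}-1)$ in \eqref{key} gives
\[
E_0\big[1_{A_K}|Le^{-\Lambda_1}-1|\big]\to0 .
\]
As $K$ is arbitrary, $Le^{-\Lambda_1}\to1$ in $P_0$-probability. Together with $Q\to u^\top\Gamma u$, this proves \eqref{lan}.

The bound on $P_0(A_K^c)$, applied to the unit vectors $u$, shows that $V_n$ is tight. Let $V$ be a limit in law along a subsequence. Put $\chi_K=1\wedge\big(2-2(|\Delta|+|Q|)/K\big)^+$, so that $1_{A_{K/2}}\le\chi_K\le1_{A_K}$. Taking $F=e^{-K}\chi_Ke^{\Lambda_1}$ in \eqref{key} gives
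\[
E_0[\chi_Ke^{\Lambda_1}]=E_1[\chi_K]+o(1),\qquad 1-2C/K\le E_1[\chi_K]\le1 .
\]
Now $\chi_Ke^{\Lambda_1}$ is a bounded continuous function of $(\Delta,Q)$, and it increases with $K$. Letting $n\to\infty$ along the subsequence and then $K\to\infty$, we get $E\exp(u^\top V-\frac12u^\top\Gamma u)=1$. This holds for every $u$, so $V\sim N(0,\Gamma)$.
\qed

\section{Proof of the LAN property for jump-diffusion processes}\label{sec-jump}

In Sections~\ref{sec-cont}--\ref{sec-A2} we assume (H1)--(H5) and verify (A1)--(A3). Fix $u=(u_1,u_2)\in\R^{d_1}\times\R^{d_2}$. We use the following conventions.
\begin{itemize}
\item We write $h=h_n$, $t_j=jh$, and $\alpha_\tau=(\sigma_\tau,\theta_\tau)$, and we take $n$ large. Under $P_\tau$, the process $X$ solves \eqref{sde} with parameter $\alpha_\tau$. Its Poisson random measure is $N$, the compensated measure is $\tilde N$, and $J_s=\int_0^s\int_Ez\,N(dt,dz)$. The symbols $P^x_\tau$ and $E^x_\tau$ indicate that $X_0=x$.
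\item We put $a^u=u_2\cdot\partial_\theta a$, $b^u=u_1\cdot\partial_\sigma b$, and $\psi^u_\tau=u_2\cdot\psi_{\theta_\tau}$. Coefficients are evaluated at $\alpha_\tau$ unless stated otherwise.
\item We put $W^0_s=s$, $b_0=a$, and $c_0=h^{-1/2}a^u$. For $1\le k\le m$, $b_k$ and $c_k$ are the $k$th columns of $b$ and $b^u$. Thus $dX=\sum_{k=0}^mb_k(X)\,dW^k+dJ$ and $\sqrt n\,\partial_\tau b_k=c_k$.
\item We write $R=O_*(\delta_n)$ if, for every $p\ge2$,
\[
\|R\|_{L^p(P^x_\tau)}\le C_p\delta_n(1+|x|)^{C_p}
\]
uniformly in $n$, $x$, $\tau$, and any time variables in $[0,h]$. We write $R=o_*(1)$ if, for each $p$, this holds with some sequence $\delta_n\to0$ that may depend on $p$. We write $R=o_2(1)$ if it holds for $p=2$ with some $\delta_n\to0$. By H\"older's inequality, $O_*(1)\,o_*(1)=o_*(1)$.
\end{itemize}

\subsection{The weight for the continuous part}\label{sec-cont}

On each interval $[t_{j-1},t_j]$, let the matrix $Y$ and the vector $Z$ solve
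\begin{align}
dY_s&=\sum_{k=0}^m\partial_xb_k(X_s)Y_s\,dW^k_s,& Y_{t_{j-1}}&=I_m,\label{eqY}\\
dZ_s&=\sum_{k=0}^m\{\partial_xb_k(X_s)Z_s+c_k(X_s)\}\,dW^k_s,& Z_{t_{j-1}}&=0.\label{eqZ}
\end{align}
Denote their values at $t_j$ by $Y^{(j)}$ and $Z^{(j)}$. By It\^o's formula, $Y$ is invertible and
\[
dY_s^{-1}=-Y_s^{-1}\sum_{k=0}^m\partial_xb_k(X_s)\,dW^k_s+Y_s^{-1}\sum_{k=1}^m(\partial_xb_k(X_s))^2\,ds .
\]

Once $X_0$ and $N$ are fixed, $X-J$ solves an It\^o equation with time-dependent Lipschitz coefficients. The following standard facts therefore hold conditionally on $(X_0,N)$. See Krylov~\cite[Section~2.8]{kry80} for (F1), and Nualart~\cite[Sections~1.3, 2.2, and 2.3.1]{nua06} for (F2)--(F4). We denote by $D=(D^1,\dots,D^m)$ the Malliavin derivative with respect to $W$.

\begin{description}
\item[(F1)] The map $\tau\mapsto X_s$ is differentiable in every $L^p$. The process $\dot X=\sqrt n\,\partial_\tau X$ solves the equation in \eqref{eqZ} on all of $[0,t_n]$, with $\dot X_0=0$. For fixed $n$, its moments are bounded by polynomials in $|X_0|+\sup_{s\le t_n}|J_s|$, uniformly in $\tau$.
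\item[(F2)] We have $X_s\in\mathbb D^{1,p}$ for all $p$. For $s\in[t_{j-1},t_j]$, the derivative $D_rX_s$ equals $Y_sD_r\XJ$ if $r<t_{j-1}$, equals $Y_sY_r^{-1}b(X_r)$ if $t_{j-1}<r\le s$, and vanishes if $r>s$.
\item[(F3)] Let $R$ solve $dR=\sum_{k=0}^m\{A_k(X)R+B_k(X)\}\,dW^k$ on $[t_{j-1},t_j]$ with a constant initial value. Suppose that the $A_k$ are bounded, and that $A_k$ and $B_k$ are $C^1$ with derivatives of polynomial growth. Then $R_s\in\mathbb D^{1,p}$ for all $p$, and for $t_{j-1}<r\le s\le t_j$,
\[
D^l_rR_s=A_l(X_r)R_r+B_l(X_r)+\sum_{k=0}^m\int_r^s\big\{A_kD^l_rR+(D^l_rX\cdot\partial_xA_k)R+D^l_rX\cdot\partial_xB_k\big\}\,dW^k .
\]
This applies to $Z$, to the columns of $Y$, and to the rows of $Y^{-1}$.
\item[(F4)] If $\Psi\in\mathbb D^{1,2}$ and $v$ is adapted and square integrable, then $E[\Psi\int v_r\cdot dW_r]=E\int D_r\Psi\cdot v_r\,dr$.
\end{description}

Put $U_r=b(X_r)^{-1}Y_r$ and $\xi_j=(Y^{(j)})^{-1}Z^{(j)}$. Let $D_r\xi_j$ be the matrix whose $l$th column is $D^l_r\xi_j$. The weight for the continuous part on the $j$th interval is
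\begin{equation}\label{eta}
\eta_j=\frac1h\bigg\{\xi_j^\top\int_{t_{j-1}}^{t_j}U_r^\top dW_r-\int_{t_{j-1}}^{t_j}\tr(D_r\xi_j\,U_r)\,dr\bigg\}.
\end{equation}
Its leading term is the Gaussian score
\[
G(x,w)=w^\top b^{-1}(a^u+b^uw)-\tr(b^{-1}b^u),\qquad w\in\R^m,
\]
in which all coefficients are evaluated at $(x,\alpha_0)$. From now on, $w=h^{-1/2}W_h$.

\begin{lemma}\label{lem-eta}
For $s\in[0,h]$, and for any $C^1$ function $\phi(x,\alpha)$ whose first derivatives have polynomial growth,
\begin{equation}\label{freeze}
X_s-x-J_s=O_*(\sqrt h),\qquad\phi(X_s,\alpha_\tau)=\phi(x,\alpha_0)+o_*(1).
\end{equation}
Moreover, $\eta_1=G(x,w)+o_*(1)$.
\end{lemma}

\begin{proof}
By (H4), $E^x_\tau|J_s|^p\le C_ph$ for $p\ge2$, so $J_s=o_*(1)$. The Burkholder and Gronwall inequalities give $X_s=O_*(1)$ and then the first part of \eqref{freeze}. Hence $X_s-x=o_*(1)$, and the mean value theorem gives the second part.

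The same two inequalities give the following estimate. Let $dR=\sum_k(A_kR+B_k)\,dW^k$ on $[r,h]$, with adapted coefficients and with the $A_k$ uniformly bounded. If $R_r=O_*(1)$, $B_0=O_*(h^{-1/2})$, and $B_k=O_*(1)$ for $k\ge1$, then $R_s=R_r+O_*(\sqrt h)$. Applied to $Y$, $Y^{-1}$, and $Z$, it gives
\[
Y_s=I_m+O_*(\sqrt h),\qquad Y_s^{-1}=I_m+O_*(\sqrt h),\qquad Z_s=O_*(\sqrt h).
\]
In particular $D_rX_s=O_*(1)$ by (F2). So the estimate also applies to the equations in (F3), and gives
\[
D_r(Y_h^{-1})=O_*(1),\qquad D_rZ_h=b^u(X_r)+O_*(\sqrt h).
\]
From \eqref{eqZ} we also have
\[
h^{-1/2}Z_h=\frac1h\int_0^ha^u(X_s)\,ds+\frac1{\sqrt h}\int_0^hb^u(X_s)\,dW_s+O_*(\sqrt h).
\]
Use the product rule for $\xi_1=Y_h^{-1}Z_h$, and freeze the coefficients at $(x,\alpha_0)$ by \eqref{freeze}. We obtain
\begin{align*}
h^{-1/2}\xi_1&=a^u+b^uw+o_*(1),& D_r\xi_1&=b^u+o_*(1),\\
U_r&=b^{-1}+o_*(1),& h^{-1/2}\int_0^hU_r^\top dW_r&=(b^{-1})^\top w+o_*(1).
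\end{align*}
Substituting these four expressions in \eqref{eta} proves the lemma.
\end{proof}

\subsection{Verifying Condition (A1)}

We add the score of the Poisson random measure to $\eta_j$, and define
\[
\zeta_j=\eta_j+\frac1{\sqrt h}\int_{t_{j-1}}^{t_j}\int_E\psi^u_\tau\,d\tilde N,\qquad M_\tau=\frac1{\sqrt n}\sum_{j=1}^n\zeta_j .
\]
Let $\mcf_t$ be generated by $X_0$ and by $W$ and $N$ up to time $t$. The variable $\zeta_j$ depends only on $\XJ$ and the increments of the noise on $(t_{j-1},t_j]$. Hence, given $\mcf_{t_{j-1}}$, the pair $(\zeta_j,X_{t_j})$ has the law of $(\zeta_1,X_h)$ under $P_\tau^x$ with $x=\XJ$. By Lemma~\ref{lem-eta} and (H4), $E^x_\tau[\zeta_1^2]\le C(1+|x|)^C$. By (H3), $E_\tau[\zeta_j^2]\le C$.

\begin{proposition}\label{prop-ibp}
Condition (A1) holds. Moreover, $E^x_\tau[\zeta_1]=0$, and for every bounded Borel function $F$ on $\R^m$,
\begin{equation}\label{onestep}
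\sqrt n\,\big(E^x_\tau[F(X_h)]-E^x_0[F(X_h)]\big)=\int_0^\tau E^x_s[F(X_h)\zeta_1]\,ds .
\end{equation}
\end{proposition}

\begin{proof}
Let $F=F(X_{t_0},\dots,X_{t_n})$ be a bounded function of the observations with bounded continuous gradient. We differentiate first with the jumps fixed, and then differentiate their law.

Fix $X_0$ and $N$, and put $v_r=h^{-1}U_r\xi_j$ for $r\in(t_{j-1},t_j]$. By (F2),
\[
\int_{t_{j-1}}^{t_j}D_rX_{t_j}\,v_r\,dr=Y^{(j)}\xi_j=Z^{(j)} .
\]
So, by (F2) again, the vectors $y_j=\int_0^{t_n}D_rX_{t_j}\,v_r\,dr$ satisfy $y_0=0$ and $y_j=Y^{(j)}y_{j-1}+Z^{(j)}$. By (F1) and linearity, the vectors $\dot X_{t_j}$ satisfy the same recursion. Thus $y_j=\dot X_{t_j}$, and the chain rule gives
\[
\sqrt n\,\partial_\tau F=\int_0^{t_n}D_rF\cdot v_r\,dr .
\]
On the $j$th interval, apply (F4) to $F[\xi_j]_i$ and the $i$th column of $U$. Sum over $i$ and $j$, and average over $X_0$. For $\Phi_\tau(N)=E_\tau[F\mid N]$, this yields
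\begin{equation}\label{wiener}
\sqrt n\,\partial_\tau\Phi_\tau=E_\tau\bigg[F\sum_{j=1}^n\eta_j\,\bigg|\,N\bigg].
\end{equation}

Next, view $N$ on $(0,t_n]\times E$ as a finite set of points $(s_i,z_i)$. With respect to the measure $\mu=\sum_{l\ge0}(ds\,dz)^{\otimes l}/l!$, its law has density
\[
\rho_\tau=e^{-t_n\lambda(\theta_\tau)}\prod_if_{\theta_\tau}(z_i).
\]
By (H4), $\tau\mapsto f_{\theta_\tau}$ is $C^1$ in $L^1(dz)$, with $\sqrt n\,\partial_\tau f_{\theta_\tau}=h^{-1/2}\psi^u_\tau f_{\theta_\tau}$. Termwise differentiation in $l$ is justified by the factors $1/l!$. Hence $\tau\mapsto\rho_\tau$ is $C^1$ in $L^1(\mu)$, and
\begin{equation}\label{poisson}
\sqrt n\,\partial_\tau\rho_\tau=\rho_\tau\,\frac1{\sqrt h}\int_0^{t_n}\int_E\psi^u_\tau\,d\tilde N .
\end{equation}

The function $\Phi_\tau$ is bounded. By (F1), $\sup_\tau|\partial_\tau\Phi_\tau|$ is bounded by a polynomial in $\sup_{s\le t_n}|J_s|$, which is integrable. By dominated convergence, the product rule therefore applies to $E_\tau[F]=\int\Phi_\tau\rho_\tau\,d\mu$. From \eqref{wiener} and \eqref{poisson},
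\[
\frac d{d\tau}E_\tau[F]=E_\tau[FM_\tau].
\]
Since $\sup_\tau E_\tau|M_\tau|<\infty$, we may integrate in $\tau$, and the monotone class theorem extends the resulting identity to all bounded Borel $F$. This is (A1).

The same argument on the single interval $[0,h]$ with $X_0=x$ gives \eqref{onestep}. Taking $F=1$ before integrating in $\tau$ gives $E^x_\tau[\zeta_1]=0$.
\end{proof}

\subsection{Verifying Conditions (A2) and (A3)}\label{sec-A2}

We now approximate $\zeta_1$ by a function of $(X_0,X_h)$. Let
\[
\kappa_n=\log\min(h^{-1},nh)\to\infty .
\]
Choose $\varphi_n\in C_c^\infty(E;\R^{d_2})$, extended by $\varphi_n(0)=0$, such that
\begin{equation}\label{phi}
|\varphi_n(z)|\le\kappa_n(1\wedge|z|^2),\qquad|\partial_z\varphi_n|\le\kappa_n,\qquad\int_E|\varphi_n-\psi_{\theta_0}|^2f_{\theta_0}\,dz\to0 .
\end{equation}
This is possible because $C_c^\infty(E)$ is dense in $L^2(f_{\theta_0}dz)$, and each fixed function in $C_c^\infty(E)$ satisfies the first two bounds for large $n$. It suffices to run slowly enough through an approximating sequence.

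Put $\varphi=u_2\cdot\varphi_n$ and $[y]_n=y1_{\{|y|\le\kappa_n\}}$, and define
\[
g(x,y)=G\big(x,[h^{-1/2}b(x,\sigma_0)^{-1}(y-x)]_n\big)+h^{-1/2}\varphi(y-x).
\]
This function is linear in $u$, independent of $\tau$, and bounded in $y$ for fixed $n$ and $x$.

\begin{lemma}\label{lem-g}
We have $g(x,X_h)=\zeta_1+o_2(1)$ and $E^x_\tau[g(x,X_h)\zeta_1]=u^\top\mci(x)u+o_*(1)$.
\end{lemma}

\begin{proof}
Let $\nu$ be the number of jumps in $(0,h]$, and let $H=X_h-x-J_h=O_*(\sqrt h)$. Since $\lambda$ is bounded, $P^x_\tau(\nu\ge1)\le Ch$ and $E^x_\tau[(\nu+1)^21_{\{\nu\ge2\}}]\le Ch^2$. We treat the two terms of $g$ in turn.

Put $w'=h^{-1/2}b(x,\sigma_0)^{-1}H$. By \eqref{freeze}, $w'=w+o_*(1)$. Separating the cases $\nu=0$ and $\nu\ge1$, we have
\[
\big|[h^{-1/2}b(x,\sigma_0)^{-1}(X_h-x)]_n-w'\big|\le\kappa_n^{-1}|w'|^2+(\kappa_n+|w'|)1_{\{\nu\ge1\}}=o_*(1).
\]
The function $G(x,\cdot)$ is a quadratic polynomial whose coefficients have polynomial growth. So the first term of $g(x,X_h)$ is $G(x,w)+o_*(1)$.

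For the second term, separate the cases $\nu=0$, $\nu=1$, and $\nu\ge2$. By \eqref{phi},
\[
\bigg|\varphi(J_h+H)-\int_0^h\!\!\int_E\varphi\,dN\bigg|\le C\kappa_n\big\{|H|^2+|H|1_{\{\nu=1\}}+(\nu+1)1_{\{\nu\ge2\}}\big\}.
\]
By H\"older's inequality, the $L^2$ norm of the right side is at most $C\kappa_nh^{3/4}(1+|x|)^C$. Replacing $N$ by $\tilde N$ changes the integral by at most $C\kappa_nh$. Both errors still tend to zero after division by $\sqrt h$. Moreover, the $L^2$ norm of $h^{-1/2}\int_0^h\int_E(\varphi-\psi^u_\tau)\,d\tilde N$ equals
\[
\big\|(\varphi-\psi^u_\tau)\sqrt{f_{\theta_\tau}}\big\|
\le C\kappa_n\big\|\sqrt{f_{\theta_\tau}}-\sqrt{f_{\theta_0}}\big\|
+\big\|(\varphi-\psi^u_0)\sqrt{f_{\theta_0}}\big\|
+\big\|\psi^u_0\sqrt{f_{\theta_0}}-\psi^u_\tau\sqrt{f_{\theta_\tau}}\big\|,
\]
where the norms are in $L^2(dz)$. The first term is $O(\kappa_n/\sqrt{nh})$ by (H4). The second tends to zero by \eqref{phi}, and the third tends to zero uniformly in $\tau$ by (H4).

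Together with Lemma~\ref{lem-eta}, this shows that $g(x,X_h)$ and $\zeta_1$ both equal $\zeta^\circ+o_2(1)$, where
\[
\zeta^\circ=G(x,w)+h^{-1/2}\int_0^h\!\!\int_E\psi^u_\tau\,d\tilde N .
\]
The two summands of $\zeta^\circ$ are independent and centered. With $B=b^{-1}b^u$ and coefficients evaluated at $(x,\alpha_0)$,
\[
E^x_\tau[(\zeta^\circ)^2]=|b^{-1}a^u|^2+\frac12\tr\big((B+B^\top)^2\big)+\int_E(\psi^u_\tau)^2f_{\theta_\tau}\,dz .
\]
Since $B+B^\top=b^{-1}(u_1\cdot\partial_\sigma S)(b^{-1})^\top$, the right side is $u^\top\mci(x)u+o_*(1)$. The second assertion now follows from the Cauchy--Schwarz inequality.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm-jump}.}
Let $\bar g_\tau(x)=E^x_\tau[g(x,X_h)]$ and $g_j=g(\XJ,X_{t_j})$. Since $g$ and $\bar g_0$ are linear in $u$, the formulas
\[
u^\top V_n=\frac1{\sqrt n}\sum_{j=1}^n\{g_j-\bar g_0(\XJ)\},\qquad\mct_n=\frac1n\sum_{j=1}^n\mci(\XJ)
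\]
define statistics $V_n$ and $\mct_n$ that do not depend on $u$. By \eqref{onestep} and Lemma~\ref{lem-g},
\[
e_\tau(x):=\sqrt n\,\{\bar g_\tau(x)-\bar g_0(x)\}-\tau u^\top\mci(x)u=o_*(1).
\]
Now write
\[
M_\tau-u^\top V_n+\tau u^\top\mct_nu
=\frac1{\sqrt n}\sum_{j=1}^n\{\zeta_j-g_j+\bar g_\tau(\XJ)\}-\frac1n\sum_{j=1}^ne_\tau(\XJ).
\]
Under $P_\tau$, the terms of the first sum are martingale differences. By Lemma~\ref{lem-g}, their conditional variances are at most $\delta_n(1+|\XJ|)^C$ for some $\delta_n\to0$. The moment bound in (H3) then shows that the first term tends to zero in $L^2$ and the second in $L^1$, uniformly in $\tau$. This proves (A2).

The $\zeta_j$ are also martingale differences, so $E_\tau[M_\tau^2]\le C$. By (H3), $E_\tau|\mct_n|\le C$. Finally, the second part of \eqref{freeze} with $\phi=\mci$, the Markov property, and (H3) give
\[
E_0\bigg|\mct_n-\frac1{nh}\int_0^{nh}\mci(X_s)\,ds\bigg|\to0 .
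\]
Hence $\mct_n\to\Gamma$ in $P_0$-probability by ergodicity, and (A3) holds. Condition (A1) is part of Proposition~\ref{prop-ibp}, so Theorem~\ref{thm-crit} completes the proof.
\qed

\subsection{Verifying (H1)--(H5) under the assumptions of Ogihara and Uehara}

\noindent{\bf Proof of Lemma~\ref{lem-comp}.}
Assumption (C1) is (H1) with four derivatives in place of two. Assumption (C2) says that $b$ is symmetric with $C^{-1}I_m\le b\le CI_m$, which gives (H2) and $S=b^2$. Assumption (C3) contains (H3).

From (C4) we use only the following statements:
\begin{itemize}
\item the set $\{f_\theta>0\}$ does not depend on $\theta$, and $f_\theta(z)$ is $C^1$ in $\theta$ for each $z$;
\item $\lambda$ is bounded and continuous, and $\sup_\theta\int_E|z|^pf_\theta\,dz<\infty$ for all $p\ge1$;
\item $\psi_\theta:=1_{\{f_\theta>0\}}\partial_\theta\log f_\theta$ satisfies $|\psi_\theta(z)|\le C(1+|z|)^C$.
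\end{itemize}
The moment condition in (H4) follows at once. By Scheff\'e's lemma, $\theta\mapsto\sqrt{f_\theta}$ is continuous in $L^2(dz)$. Its pointwise derivative $\frac12\psi_\theta\sqrt{f_\theta}$ is then also continuous in $L^2(dz)$. Indeed, on $\{|z|\le K\}$ the function $\psi_\theta$ is uniformly bounded and pointwise continuous in $\theta$, while the contribution of $\{|z|>K\}$ is uniformly small by the moment bounds. Integrating the pointwise derivative along segments in $\Theta_2$ gives continuous differentiability in $L^2(dz)$, so (H4) holds.

With this $\psi_\theta$, our $\Gamma$ is the matrix of~\cite{ogi-ueh}, and (C5) is (H5).
\qed

\end{document}
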